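# A Short Proof of the Support Bound for Fractional Covers under Bounded Multi-Intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fractional edge cover of small weight may spread that weight over very many edges. Gottlob, Lanzinger, Pichler, and Razgon proved that this can be avoided if any $c$ edges share at most $d$ vertices: a cover of weight at most $k$ can then be replaced by one of weight at most $k$ whose support is bounded in terms of $c$, $d$, and $k$. We give a short, self-contained proof of their theorem, based on one maximality argument and on convergent subsequences. We also show that the best possible bound is computable, and that the proof extends to semi-ladder-free hypergraphs.

## 1. Introduction

Many hypergraph invariants are optimal values of integer programs, and fractional hypergraph theory studies their linear relaxations [13]. Fractional edge covers are a prominent example. They govern the worst-case size of relational joins [1]. They also underlie fractional hypertree width (*fhw*), which yields large tractable classes of constraint satisfaction problems [8].

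An integral cover of weight $k$ uses $k$ edges, whereas a fractional one may use arbitrarily many. We fix the terminology and then look at an example.

**Definition 1.** A *hypergraph* $H=(V,E)$ consists of a finite vertex set $V$ and a set $E$ of non-empty subsets of $V$, the edges. For a *weight function* $\gamma\colon E\to\mathbb R_{\ge0}$, put
$$\mathit{weight}(\gamma)=\sum_{e\in E}\gamma(e),\qquad \mathit{support}(\gamma)=\{e\mid\gamma(e)>0\},\qquad B(\gamma)=\Big\{v \;\Big|\; \sum_{e\ni v}\gamma(e)\ge1\Big\}.$$
We call $\gamma$ a *(fractional edge) cover* of $X\subseteq V$ if $X\subseteq B(\gamma)$.

**Example 1** ([4, 7]). For $n\ge2$, let $A_n$ have vertices $v_0,\dots,v_n$ and edges $e_0=\{v_1,\dots,v_n\}$ and $e_i=\{v_0,v_i\}$ for $1\le i\le n$. Putting $1-1/n$ on $e_0$ and $1/n$ on every other edge gives a cover of weight $2-1/n$. Every cover of weight below $2$ uses all of $e_1,\dots,e_n$. Indeed, if it omits $e_i$, then $v_i$ needs weight $1$ from $e_0$, and $v_0$ needs weight $1$ from the other edges. With weight $2$, on the other hand, the two edges $e_0,e_1$ suffice. $\diamond$

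Large supports are an obstacle to checking $\mathit{fhw}(H)\le k$, a problem that is NP-complete already for $k=2$ [4]. For hypergraphs of bounded degree, a bound on the support goes back, in dual form, to Füredi [5]. Hypergraphs with bounded pairwise intersections were treated in [6]. Gottlob, Lanzinger, Pichler, and Razgon [7] then bounded the support for all *$(c,d)$-hypergraphs*, in which any $c$ distinct edges have at most $d$ common vertices. They deduced that $\mathit{fhw}(H)\le k$ can be checked in polynomial time for fixed $c,d,k$.

The proof in [7] is the only one we are aware of. It repeatedly applies two kinds of transformation to a pair consisting of a family of edge sets and a set of exceptional vertices. Each step is controlled by a weighted count of $c$-tuples of edges and by a gap between $k$ and the optimum of an auxiliary linear program. This gap shrinks as the pair grows, so a set that is covered well enough at one stage may need attention later. A separate nested induction is therefore required to bound the number of steps.

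The *goal* of this paper is a proof without this machinery. We work with a whole sequence of supposed counterexamples and ask only whether a set is covered *in the limit*. A set that passes this test never has to be examined again. Hence no error terms need to be tracked, and the construction ends after $c+d+1$ rounds.

Two ideas are retained from [7]: an insufficiently covered set is refined by intersecting it with further edges, and edges that play the same role are merged. Treating a set of vertices as a single vertex is familiar from kernels for Set Cover [9, 12]. Klyachko and Terekhov [11] use a refinement of bounded depth to obtain finite supports in infinite hypergraphs of finite rank. Finally, a bound of the kind given in our Lemma 3 also follows from the $\varepsilon$-net theorem [2, 10], but we prove it directly.

Our results are the following.

- We give a short proof of the main theorem of [7], for every real $k$ (Theorem 2). It relies on none of the results cited above.
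- We show that arguing by limits does not sacrifice effectiveness: for rational $k$, even the best possible bound is computable (Proposition 5).
- We extend the theorem to semi-ladder-free hypergraphs (Theorem 6). We also observe that it fails for bounded VC dimension, as conjectured in [7] (Proposition 7).

Section 2 introduces notation, and Section 3 contains the complete proof. The additional results in Sections 4 and 5 are not needed for it.

## 2. Preliminaries

**Hypergraphs.** Throughout, $c\ge1$ and $d\ge0$ are integers, $k>0$ is real, and $[r]=\{1,\dots,r\}$. Given a weight function $\gamma$, the *common weight* of a vertex set $X$ is
$$\gamma[X]=\sum_{e\supseteq X}\gamma(e),$$
the total weight of the edges that contain all of $X$. If $\gamma[X]\ge1$, then $\gamma$ covers $X$.

**Limits.** Our sequences are indexed by an infinite set $N\subseteq\mathbb N$, and limits are taken as $n\to\infty$ in $N$. To *shrink* $N$ means to replace it by an infinite subset. This preserves all existing limits. By the Bolzano–Weierstrass theorem, any finitely many bounded real sequences can be made convergent by shrinking $N$.

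## 3. Bounding the Support

### 3.1. The main combinatorial result

**Theorem 2** ([7]). *There is a function $h(c,d,k)$ with the following property. For every $(c,d)$-hypergraph and every weight function $\gamma$ on it with $\mathit{weight}(\gamma)\le k$, there is a weight function $\nu$ with*
$$\mathit{weight}(\nu)\le k,\qquad B(\gamma)\subseteq B(\nu),\qquad |\mathit{support}(\nu)|\le h(c,d,k).$$

Suppose that $B(\gamma)$ is a union of $r$ sets of common weight at least $1$. Then all that matters about an edge is which of these sets it contains, so $2^r$ edges suffice. We will reach this situation in the limit. The first lemma says that a set whose common weight is well below $1$ can be split into few pieces.

**Lemma 3.** *Let $\gamma$ be a weight function of weight at most $k$ on a $(c,d)$-hypergraph. Let $X\subseteq B(\gamma)$ satisfy $\gamma[X]\le1-\delta$, where $\delta>0$. Then $X$ lies in the union of at most $c\cdot2^{(d+1)k/\delta}$ edges, none of which contains $X$.*

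Repeated splitting gives the decomposition we need.

**Lemma 4.** *For each $n\in\mathbb N$, let $\gamma_n$ be a weight function of weight at most $k$ on a $(c,d)$-hypergraph $H_n$. Then there are an infinite set $N\subseteq\mathbb N$, an integer $r$, and decompositions*
$$B(\gamma_n)=X_n^1\cup\dots\cup X_n^r\qquad(n\in N)$$
*such that $\lim\gamma_n[X_n^i]\ge1$ for every $i\in[r]$.*

The lemmas are proved in Sections 3.2 and 3.3.

*Proof of Theorem 2.* Suppose that no bound exists for some $c,d,k$. Then for every $n$ there are a $(c,d)$-hypergraph $H_n$ and a weight function $\gamma_n$ of weight at most $k$ such that every cover of $B(\gamma_n)$ of weight at most $k$ uses more than $n$ edges. Apply Lemma 4.

Define the *type* of an edge $e$ of $H_n$ as $\{i\in[r]\mid X_n^i\subseteq e\}$. For $T\subseteq[r]$, let $w_n(T)\in[0,k]$ be the total $\gamma_n$-weight of the edges of type $T$. Shrink $N$ so that each $w_n(T)$ converges to a limit $w(T)$. Then
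$$\sum_{T}w(T)=\lim\mathit{weight}(\gamma_n)\le k,\qquad \sum_{T\ni i}w(T)=\lim\gamma_n[X_n^i]\ge1\quad(i\in[r]).\tag{1}$$

Fix $n\in N$ so large that $n\ge2^r$ and that $w_n(T)>0$ whenever $w(T)>0$. For every $T$ with $w(T)>0$, the hypergraph $H_n$ then has an edge of type $T$. Let $\nu$ put weight $w(T)$ on one such edge for each of these $T$, and weight $0$ elsewhere.

By (1), we have $\mathit{weight}(\nu)\le k$ and $\nu[X_n^i]\ge1$ for all $i$. So $\nu$ covers $B(\gamma_n)$ using at most $2^r\le n$ edges, a contradiction. $\square$

To see the argument at work, take the covers of weight $2-1/n$ from Example 1 and $k=2$. The sets $\{v_0\}$ and $\{v_1,\dots,v_n\}$ have common weights $1$ and $1-1/n$. Two types occur, each with limit weight $1$, and we obtain the cover by $e_0$ and $e_1$.

### 3.2. Proof of Lemma 3

Let $F$ be the set of edges that do not contain $X$. Every vertex of $X$ receives weight at least $1-\gamma[X]\ge\delta$ from the edges in $F$. Choose an inclusion-maximal set $Y\subseteq X$ such that $|e\cap Y|\le d+1$ for all $e\in F$. Then
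$$\delta\,|Y|\le\sum_{e\in F}\gamma(e)\,|e\cap Y|\le(d+1)k.\tag{2}$$

By maximality, every vertex of $X\setminus Y$ lies in an edge $e\in F$ with $|e\cap Y|=d+1$. Any $d+1$ vertices lie together in at most $c-1$ edges, so there are at most $(c-1)2^{|Y|}$ such edges. Take all of them, and add one edge of $F$ through each vertex of $Y$. The union of the chosen edges contains $X$, and by (2) their number is at most
$$(c-1)2^{|Y|}+|Y|\le c\cdot2^{|Y|}\le c\cdot 2^{(d+1)k/\delta}.\qquad\square$$

### 3.3. Proof of Lemma 4

We maintain an infinite set $N$ and a finite list of sequences $(X_n)_{n\in N}$ of vertex sets, such that the $n$-th terms have union $B(\gamma_n)$. Initially $N=\mathbb N$, and the only sequence is $(B(\gamma_n))$. A *round* consists of two steps.

1. Shrink $N$ so that $\gamma_n[X_n]$ converges for every sequence on the list.
2. Consider in turn each of these sequences whose limit is below $1$. After discarding finitely many $n$, there is a $\delta>0$ with $\gamma_n[X_n]\le1-\delta$ for all $n\in N$. By Lemma 3, $X_n$ lies in the union of edges $e_n^1,\dots,e_n^{m_n}$ that do not contain $X_n$, where $m_n$ is bounded independently of $n$. Shrink $N$ so that $m_n$ has a constant value $m$, and replace $(X_n)$ by the $m$ sequences $(X_n\cap e_n^j)$, $j\in[m]$.

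A sequence with limit at least $1$ keeps this limit and is never replaced. Hence a sequence created in round $t$ descends from the initial one through $t$ successive replacements.

In each replacement, $X_n\cap e_n^j$ has fewer vertices than $X_n$ and is contained in more edges, because $X_n\not\subseteq e_n^j$. After $c$ replacements the set is thus contained in $c$ distinct edges, so it has at most $d$ vertices. It can then become smaller at most $d$ more times.

Consequently, round $c+d+1$ creates no sequence. After this round, every sequence on the list has limit at least $1$. $\square$

## 4. Applications and Extensions

### 4.1. Computing the bound

The applications in [7] to fractional hypertree width and fractional hitting sets use only the statement of Theorem 2, so they are unaffected by the change of proof. To construct the algorithm for $\mathit{fhw}(H)\le k$ from given $c,d,k$, one also needs a value for $h(c,d,k)$. Section 3 does not provide one, but the existence of a bound already allows us to compute it.

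**Proposition 5.** *For rational $k$, the least value of $h(c,d,k)$ for which Theorem 2 holds is computable from $c,d,k$.*

*Proof.* Since some value works, it suffices to decide whether a given integer $h\ge0$ works. Call a cover *small* if it has weight at most $k$ and uses at most $h$ edges. Suppose that $h$ fails. In a $(c,d)$-hypergraph witnessing this, choose an inclusion-minimal set $X$ that has a cover of weight at most $k$ but no small cover.

For each $v\in X$, the set $X\setminus\{v\}$ has a small cover, and this cover does not cover $v$. Every vertex of $X\setminus\{v\}$ therefore receives more weight than $v$, so it lies in an edge of the support that misses $v$. Thus $X\setminus\{v\}$ lies in the union of at most $h$ edges that miss $v$.

We claim that, for $0\le j\le c$, a set $Y\subseteq X$ contained in at least $c-j$ edges has at most $(d+1)(h+1)^j$ vertices. For $j=0$ this holds by the definition of a $(c,d)$-hypergraph. For $j>0$ and $v\in Y$, the set $Y\setminus\{v\}$ is a union of at most $h$ sets $Y\cap e$ with $v\notin e$. Each of them is contained in at least $c-j+1$ edges. By induction,
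$$|Y|\le1+h(d+1)(h+1)^{j-1}\le(d+1)(h+1)^j.$$

In particular, $|X|\le(d+1)(h+1)^c$. The non-empty sets $e\cap X$ form a $(c,d)$-hypergraph on $X$ for which $h$ fails as well. So it suffices to test the finitely many hypergraphs with at most this many vertices, by solving one linear program for each possible support. $\square$

### 4.2. Extension to semi-ladder-free hypergraphs

Let $\mathrm{cl}(X)$ be the intersection of all edges containing $X$, or $V$ if there is no such edge. Sets of this form are called *closed*. A hypergraph has *height* at most $\ell$ if it has no chain $C_0\subsetneq\dots\subsetneq C_{\ell+1}$ of closed sets. Guillemot [9, Theorem 1] showed that the classes of bounded height are exactly the semi-ladder-free classes of Fabiański et al. [3].

A $(c,d)$-hypergraph has height at most $c+d$, since in a longer chain $C_{d+1}$ would have more than $d$ vertices and lie in at least $c$ edges. Bounded height is strictly more general. For instance, points and planes in $\mathbb R^3$ give hypergraphs of height at most $4$, although many planes may share many points.

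**Theorem 6.** *Theorem 2 holds for hypergraphs of height at most $\ell$, with a bound that depends only on $\ell$ and $k$.*

*Proof.* The $(c,d)$-property was used only in Lemma 3 and in bounding the number of successive replacements in Lemma 4. The latter number is now at most $\ell$, because $X\not\subseteq e$ implies $\mathrm{cl}(X\cap e)\subsetneq\mathrm{cl}(X)$.

For Lemma 3, define $F$ as before and start with $Y=\emptyset$. As long as some vertex of $X$ lies outside $\bigcup_{e\in F}\mathrm{cl}(e\cap Y)$, add one such vertex to $Y$. This vertex is new, since every vertex of $Y$ lies in an edge of $F$.

Whenever a vertex of an edge $e\in F$ is added, $\mathrm{cl}(e\cap Y)$ grows strictly. Hence $|e\cap Y|\le\ell$ for all $e\in F$, and the count in (2) gives $|Y|\le\ell k/\delta$.

When the process stops, the sets $\mathrm{cl}(e\cap Y)$ with $e\in F$ together contain $X$. For each of the at most $2^{|Y|}$ distinct sets $e\cap Y$, choose one edge of $F$ containing it. This edge also contains $\mathrm{cl}(e\cap Y)$. So Lemma 3 holds with the bound $2^{\ell k/\delta}$. $\square$

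## 5. Conclusion & Open Questions

### 5.1. Conclusion

We have derived the support bound of [7] from two facts. A covered set whose common weight is well below $1$ splits into few pieces, and such splitting has bounded depth. Passing to a limit replaces the auxiliary linear programs and the termination analysis of the original proof.

### 5.2. Bounded VC dimension

A vertex set $S$ is *shattered* if each of its subsets has the form $e\cap S$ for an edge $e$. The *VC dimension* is the largest size of a shattered set. Conjecture 1 of [7] predicts that Theorem 2 does not extend to hypergraphs of bounded VC dimension. A small addition to Example 1 confirms this.

**Proposition 7.** *For every $n\ge2$ there is a hypergraph of VC dimension at most $2$ that has a cover of weight $3$, and in which every cover of weight at most $3$ uses at least $n$ edges.*

*Proof.* Let $G_n$ consist of all $n$-element subsets of a set of $n+1$ vertices, and take the disjoint union of $G_n$ and $A_n$. Putting $1/n$ on every edge covers $G_n$ with weight $1+1/n$. This is optimal, because each edge contains only $n$ of the $n+1$ vertices. So the union has a cover of weight $3$. Every cover of weight at most $3$ spends less than $2$ on $A_n$, and hence uses $e_1,\dots,e_n$.

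A shattered triple would lie in an edge, and so in $G_n$ or in $e_0$. In the first case, no edge meets it in exactly one vertex. In the second, no edge meets it in exactly two. $\square$

### 5.3. The growth of the bound

Proposition 5 determines the optimal bound for any given parameters, but gives no estimate of its order of growth.

**Open Question 1.** For fixed $c$ and $d$, how fast does the least possible $h(c,d,k)$ grow as $k$ ranges over the integers? In particular, is it bounded by an elementary function of $k$?
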